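\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\QR}{Q^{\mathrm{REM}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Stochastic comparison of two-temperatures overlaps:\\ the 2D discrete Gaussian free field and the REM}
\author{Claude}
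\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pain and Zindy proved that the limiting overlap $Q$ of the two-dimensional discrete Gaussian free field at two distinct low temperatures has a smaller mean than its counterpart $\QR$ in the random energy model. They left open whether $Q$ is stochastically smaller. For every pair of such temperatures, we prove that $\P(Q>t)<\P(\QR>t)$ for all $t\in[1/2,1)$ and for all small $t$. We then prove full stochastic domination when one temperature is fixed and the other is close enough to zero or to the critical temperature. Intermediate levels at intermediate temperatures remain open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overlaps and decorations}

At low temperature, the Gibbs measure of the two-dimensional discrete Gaussian free field (DGFF) splits into pure states. Their weights have the same Poisson--Dirichlet law as in Derrida's random energy model (REM) \cite{BL}. A pure state of the DGFF is a cluster of high points with a random shape, called its decoration, but the law of the weights at one temperature does not depend on the decorations.

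Two temperatures are enough to detect them. The two-temperatures overlap of the REM was studied by Kurkova \cite{K} and by Derrida and Mottishaw \cite{DM}. Pain and Zindy \cite{PZ} identified it for the DGFF and showed that its mean is strictly smaller than for the REM. Bonnefont \cite{B} did the same for branching Brownian motion (BBM). Bonnefont, Pain and Zindy \cite{BPZ} then showed that, as one inverse temperature $\beta$ decreases to the critical value $\beta_c$, the mean is of order $\beta-\beta_c$ for BBM and of order $(\beta-\beta_c)\log\frac1{\beta-\beta_c}$ for the REM.

These comparisons concern the mean. Stochastic domination was observed in \cite[Remark 1.4]{PZ} when one temperature is exactly zero, and the case of two positive temperatures was left open in \cite[Remark 3.3]{PZ}. We are not aware of any later result on this question, which is the subject of this paper.

\subsection{The limiting overlap of the DGFF}

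Let $\beta_c=\sqrt{2\pi}$ and let $\nu$ be the cluster law of Biskup and Louidor \cite{BL}. It is a probability measure on $[0,\infty)^{\Z^2}$, whose properties are recalled in Appendix \ref{app}. Let $(\xi_k)$ be a Poisson point process with intensity $\e^{-\beta_ch}\dd h$ and let $(\phi^k)$ be an independent i.i.d.\ sequence with law $\nu$. For $\beta,\beta'>\beta_c$, set
\[
Q(\beta,\beta')=\sum_kp_k(\beta)p_k(\beta'),\qquad
p_k(\beta)=\frac{\sum_{x\in\Z^2}\e^{\beta(\xi_k-\phi^k_x)}}{\sum_j\sum_{x\in\Z^2}\e^{\beta(\xi_j-\phi^j_x)}}.
\]
Sample two points from the Gibbs measures of the DGFF at inverse temperatures $\beta$ and $\beta'$. By \cite[Theorem 1.1]{PZ}, the conditional probability given the field that their overlap is at least $a\in(0,1)$ converges in law to $Q(\beta,\beta')$. For the REM, the limit $\QR(\beta,\beta')$ is given by the same formula with $p_k(\beta)=\e^{\beta\xi_k}/\sum_j\e^{\beta\xi_j}$, see \cite{K}. Theorem 1.2 of \cite{PZ} states that $\E[Q(\beta,\beta')]<\E[\QR(\beta,\beta')]$ if $\beta\ne\beta'$.

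\subsection{Comparison of the two distributions}

We study the inequality
\begin{equation}\label{eq:main}
\P\big(Q(\beta,\beta')>t\big)<\P\big(\QR(\beta,\beta')>t\big).
\end{equation}
The first result holds at all temperatures.

\begin{thm}\label{thm:tails}
Let $\beta,\beta'>\beta_c$ with $\beta\neq\beta'$.
\begin{enumerate}
\item Inequality \eqref{eq:main} holds for every $t\in[1/2,1)$.
\item As $t\downarrow0$, we have $\P(Q(\beta,\beta')\le t)/\P(\QR(\beta,\beta')\le t)\to\infty$. In particular, \eqref{eq:main} holds for every $t\in(0,t_0]$, for some $t_0=t_0(\beta,\beta')>0$.
\end{enumerate}
\end{thm}

The comparison of the means is the case $f(x)=x$ of the following consequence.

\begin{cor}\label{cor}
Let $\beta,\beta'>\beta_c$ with $\beta\neq\beta'$. If $f\colon[0,1]\to\R$ is continuous, nondecreasing, and concave on $[0,1/2]$, then $\E[f(Q(\beta,\beta'))]\le\E[f(\QR(\beta,\beta'))]$. The inequality is strict if $f(1)>f(1/2)$.
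\end{cor}

The second result answers the question of Pain and Zindy positively when the two temperatures are far apart.

\begin{thm}\label{thm:full}
For every $\beta>\beta_c$, there exist $\beta_-\in(\beta_c,\beta)$ and $\beta_+\in(\beta,\infty)$ such that \eqref{eq:main} holds for every $t\in(0,1)$ in both of the following cases:
\begin{enumerate}
\item $\beta'>\beta_+$;
\item $\beta_c<\beta'<\beta_-$.
\end{enumerate}
\end{thm}

We do not prove stochastic domination for all temperatures. For a given $\beta$, the cases left open have $\beta'\in[\beta_-,\beta_+]$ and $t\in(t_0(\beta,\beta'),1/2)$. Remark \ref{rem:half} explains where our argument for Theorem \ref{thm:tails}(i) stops.

\begin{rem}
The proofs of Theorem \ref{thm:tails} and Corollary \ref{cor} are valid for the general marked Poisson model of Subsection \ref{sub:model}. They therefore apply to BBM, whose marks are nondegenerate by \cite{B}. Theorem \ref{thm:full}(ii) uses a property of the cluster law $\nu$, proved in Proposition \ref{prop:degenerate}.
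\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:high} proves Theorem \ref{thm:tails}(i) and Corollary \ref{cor}, and Section \ref{sec:low} proves Theorem \ref{thm:tails}(ii). Theorem \ref{thm:full} is proved in Section \ref{sec:full}. The results quoted from the literature are stated in Appendix \ref{app}.

\section{Comparison above level one half}\label{sec:high}

\subsection{A marked Poisson model}\label{sub:model}

Let $b,b'>1$ and let $(M,M')$ be a pair of positive random variables such that
\begin{equation}\label{eq:marks}
\E[M]=\E[M']=1,\qquad\P(M\ne M')>0.
\end{equation}
Let $(z_k)$ be a Poisson point process on $(0,\infty)$ with intensity $z^{-2}\dd z$, marked by independent copies $(M_k,M_k')$ of $(M,M')$. We set $u_k=(z_kM_k)^b$, $v_k=(z_kM'_k)^{b'}$ and
\[
U=\sum_ku_k,\quad V=\sum_kv_k,\quad W=\sum_ku_kv_k,\quad
p_k=\frac{u_k}U,\quad q_k=\frac{v_k}V,\quad Q=\frac W{UV}=\sum_kp_kq_k.
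\]
We write $\QR$ for the variable obtained with $M=M'=1$.

The DGFF corresponds to $z_k=\beta_c\e^{\beta_c\xi_k}$, $b=\beta/\beta_c$, $b'=\beta'/\beta_c$ and $(M,M')=(M_\beta,M_{\beta'})$, where
\begin{equation}\label{eq:Mbeta}
M_\beta=\frac{\|\e^{-\beta_c\phi}\|_{\beta/\beta_c}}{c_\beta},\qquad c_\beta=\E_\nu\big[\|\e^{-\beta_c\phi}\|_{\beta/\beta_c}\big],
\end{equation}
and $\|\cdot\|_b$ is the norm of $\ell^b(\Z^2)$. By Lemma \ref{lem:nu}, $c_\beta$ is finite and \eqref{eq:marks} holds.

Three facts will be used repeatedly. First, $Q$ is unchanged by a dilation of $(z_k)$, so its law is unchanged if the intensity is multiplied by a constant. Second, by Lemma \ref{lem:tilt}, each of the point processes $(u_k)$ and $(v_k)$ has the same law as in the REM. Third,
\begin{equation}\label{eq:pstar}
Q\le p_*:=\max_kp_k,\qquad\text{and}\qquad\P(p_*<t)>0\ \text{ for every }t>0.
\end{equation}
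Indeed, $p_*<t$ if $(u_k)$ has no atom above $2$ and more than $2/t$ atoms in $[1,2]$.

Theorem \ref{thm:tails}(i) is a special case of the following statement.

\begin{prop}\label{prop:high}
Under \eqref{eq:marks}, we have $\P(Q>t)<\P(\QR>t)$ for every $t\in[1/2,1)$.
\end{prop}

We first compare the effects of adding one atom of each model to a fixed configuration. We then pass from one model to the other, one atom at a time.

\subsection{Adding one pure state}

Let $\mu_0$ and $\mu_1$ be the intensities on $(0,\infty)^2$ of the points $(z_k,z_k)$ and $(z_kM_k,z_kM_k')$ respectively. For $\theta\in[0,1]$ and $z>0$,
\begin{equation}\label{eq:halfplane}
\mu_1\{\theta x+(1-\theta)y>z\}=\frac{\E[\theta M+(1-\theta)M']}z=\frac1z=\mu_0\{\theta x+(1-\theta)y>z\}.
\end{equation}
This identity, and its combination with convexity, are familiar in multivariate extreme value theory, see \cite{Mo,MR}.

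For $\Sigma=(U,V,W)\in(0,\infty)^3$ with $W<UV$, and for $i\in\{0,1\}$, we define
\begin{gather*}
Q_\Sigma(x,y)=\frac{W+x^by^{b'}}{(U+x^b)(V+y^{b'})},\qquad
I_i(\Sigma,t)=\int\big(\1_{\{Q_\Sigma(x,y)>t\}}-\1_{\{Q_\Sigma(0,0)>t\}}\big)\dd\mu_i(x,y),\\
K_+=\Big\{(x,y):Q_\Sigma(x,y)>t,\ \frac{x^b}{U+x^b}>t\Big\},\qquad
\Delta(\Sigma,t)=\mu_0(K_+)-\mu_1(K_+).
\end{gather*}
Both measures of $K_+$ are finite. They are right-continuous in $t$ by monotone convergence, hence so is $\Delta(\Sigma,t)$.

\begin{lem}\label{lem:one}
For every $t\in[1/2,1)$, the integrals $I_i(\Sigma,t)$ are finite and
\[
I_0(\Sigma,t)-I_1(\Sigma,t)\ge\Delta(\Sigma,t)>0.
\]
\end{lem}

\begin{proof}
Let $c=\frac{1-t}{tU}$ and $c'=\frac{1-t}{tV}$. Expanding the products shows that
\begin{equation}\label{eq:hyperbola}
Q_\Sigma(x,y)>t\iff(cx^b-1)(c'y^{b'}-1)>\kappa,\qquad\text{where }\kappa=\frac{t-(1-t)Q_\Sigma(0,0)}{t^2}.
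\end{equation}
Since $t\ge1/2$ and $Q_\Sigma(0,0)<1$, we have $\kappa>0$. Hence $\{Q_\Sigma>t\}$ is the disjoint union of $K_+$, where both factors are positive, and of a set $K_-$, where both are negative. Moreover, $\kappa<1$ if and only if $Q_\Sigma(0,0)>t$. In that case $K_-$ contains all points close to the origin, and otherwise it is empty. Therefore
\[
I_i(\Sigma,t)=\mu_i(K_+)-\1_{\{Q_\Sigma(0,0)>t\}}\,\mu_i(K_-^c),
\]
and this quantity is finite.

We have $K_+=\{\varphi>\log\kappa\}$, where $\varphi(x,y)=\log(cx^b-1)+\log(c'y^{b'}-1)$. This function is increasing in each variable. It is strictly concave, because
\[
\log(cx^b-1)=b\log x+\log(c-x^{-b}).
\]
The diagonal enters $K_+$ at some point $(z,z)$, so $\mu_0(K_+)=1/z$. The tangent to $\partial K_+$ at this point has an equation $\theta x+(1-\theta)y=z$ with $\theta\in(0,1)$. The set $K_+$ lies above this line, and its closure meets the line only at $(z,z)$. Thus every ray from the origin other than the diagonal crosses the line strictly before it enters $K_+$. Since $\P(M\ne M')>0$, \eqref{eq:halfplane} gives $\mu_1(K_+)<1/z$. This proves $\Delta(\Sigma,t)>0$.

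Now assume that $K_-$ is not empty. It is a superlevel set of $\log(1-cx^b)+\log(1-c'y^{b'})$, which is decreasing in each variable, and concave because $b,b'>1$. The diagonal leaves $K_-$ at some point $(z',z')$, and $K_-$ lies below its tangent at this point. By \eqref{eq:halfplane}, $\mu_1(K_-^c)\ge1/z'=\mu_0(K_-^c)$.
\end{proof}

\begin{rem}\label{rem:half}
For $t<1/2$, the constant $\kappa$ in \eqref{eq:hyperbola} can be negative. It is then the complement of $\{Q_\Sigma>t\}$ that is a union of two convex sets. If the diagonal passes through the interior of one of them and $(M,M')$ is uniformly close to $(1,1)$, the tangents at the entrance and exit points give $I_0<I_1$. So Lemma \ref{lem:one} does not extend below $1/2$.
\end{rem}

\subsection{Interpolation between the two models}

The computation below is a version of the Margulis--Russo formula for Poisson processes, see \cite[Chapter 19]{LP}.

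\begin{proof}[Proof of Proposition \ref{prop:high}]
Give each atom an independent uniform label $T_k\in[0,1]$. Let $\sigma(x,y)=(x^b,y^{b'},x^by^{b'})$ and
\[
\Sigma_s=(U_s,V_s,W_s)=\sum_{k:T_k\le s}\sigma(z_kM_k,z_kM_k')+\sum_{k:T_k>s}\sigma(z_k,z_k),\qquad s\in[0,1].
\]
The laws of $U_s$ and of $V_s$ do not depend on $s$. Let $f\in\mathcal C^1(\R)$ be nondecreasing, with $f'$ supported in $[1/2,1)$, and set $\Phi(U,V,W)=f(W/(UV))$. The path $s\mapsto\Sigma_s$ moves only by jumps, these jumps are absolutely summable, and the path stays in a compact subset of $(0,\infty)^3$. Hence $\Phi(\Sigma_1)-\Phi(\Sigma_0)$ is the sum of the jumps of $\Phi(\Sigma_s)$. The Mecke formula yields
\begin{equation}\label{eq:russo}
\E[f(\QR)]-\E[f(Q)]=\int_0^1\E\Big[\int\big(f(Q_{\Sigma_s}(x,y))-f(Q_{\Sigma_s}(0,0))\big)\dd(\mu_0-\mu_1)\Big]\dd s.
\end{equation}
To check absolute convergence, write $Q_\Sigma(x,y)=(1-p)(1-q)Q_\Sigma(0,0)+pq$, with $p=x^b/(U+x^b)$ and $q=y^{b'}/(V+y^{b'})$. It follows that
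\[
|Q_\Sigma(x,y)-Q_\Sigma(0,0)|\le p+q\le\Big(1\wedge\frac{x^b}U\Big)+\Big(1\wedge\frac{y^{b'}}V\Big).
\]
The integral of this bound under $\mu_0$ or $\mu_1$ is $\frac b{b-1}U^{-1/b}+\frac{b'}{b'-1}V^{-1/b'}$, which has finite mean by \eqref{eq:stable}.

By Fubini's theorem and Lemma \ref{lem:one}, the right-hand side of \eqref{eq:russo} equals
\[
\int_0^1\E\Big[\int f'(\tau)(I_0-I_1)(\Sigma_s,\tau)\dd\tau\Big]\dd s\ \ge\ \int_0^1\E\Big[\int f'(\tau)\Delta(\Sigma_s,\tau)\dd\tau\Big]\dd s.
\]
Take for $f$ a smooth distribution function with $f'$ supported in $[t,t+\varepsilon]$, and let $\varepsilon\to0$. Then $f\to\1_{(t,\infty)}$ pointwise. Right-continuity of $\Delta$ and Fatou's lemma give
\[
\P(\QR>t)-\P(Q>t)\ge\int_0^1\E[\Delta(\Sigma_s,t)]\dd s>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $f=f_1+f_2$ with $f_1(x)=f(x\wedge\frac12)$. The function $f_1$ is concave and nondecreasing on $[0,1]$. The proof of \cite[Theorem 1.2]{PZ} constructs a coupling in which $\E[Q\mid\QR]\le\QR$, so Jensen's inequality gives $\E[f_1(Q)]\le\E[f_1(\QR)]$. For the second term, $\E[f_2(Q)]=\int_{1/2}^1\P(Q>t)\dd f(t)$ and Proposition \ref{prop:high} applies.
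\end{proof}

\section{Comparison at small levels}\label{sec:low}

\subsection{Structure of the proof of Part (ii) of Theorem \ref{thm:tails}}

We stay in the marked Poisson model and assume, by symmetry, that $b\le b'$. Set
\[
H=(M^bM'^{\,b'})^{1/(b+b')},\qquad B=(M/M')^{bb'/(b+b')},\qquad\widetilde\E[\,\cdot\,]=\frac{\E[H\,\cdot\,]}{\E[H]}.
\]
Note that $H\le M+M'$ is integrable. By \eqref{eq:marks}, $B$ is not constant, so $\widetilde\E[B]\,\widetilde\E[B^{-1}]>1$. Hence there exist $\delta\in(0,1/4]$ and $L\ge1$ such that
\begin{equation}\label{eq:deltaL}
\widetilde\E[B\wedge L]\ \widetilde\E[B^{-1}\wedge L]\ge1+4\delta.
\end{equation}
The first lemma says that the marks have a fixed chance of dividing a small overlap by $1+\delta$. The second one says that, in the REM, such a gain is very unlikely.

\begin{lem}\label{lem:gain}
If \eqref{eq:deltaL} holds and $(1+\delta)t\le\delta$, then $\P(Q\le t)\ge\delta L^{-2}\,\P(\QR\le(1+\delta)t)$.
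\end{lem}

\begin{lem}\label{lem:thin}
For every $\delta>0$, there exist $C_\delta,t_\delta>0$, depending only on $\delta$, such that for $t\le t_\delta$,
\[
\P(\QR\le t)\le2\,\P(\QR\le(1+\delta)t)\,\P(\QR\le C_\delta t).
\]
\end{lem}

\begin{proof}[Proof of Part (ii) of Theorem \ref{thm:tails}]
Rank the atoms of the REM in decreasing order. Since $b\le b'$, we have $p_1\le q_1$, and so $\QR\ge p_1^2$. By \eqref{eq:pstar} and the two lemmas, for $t\le\min(t_\delta,\delta/2)$,
\begin{equation}\label{eq:ratio}
\frac{\P(Q\le t)}{\P(\QR\le t)}\ge\frac{\delta}{2L^2\,\P(p_*^2\le C_\delta t)}.
\end{equation}
The right-hand side tends to infinity as $t\to0$. Note for later use that it depends only on $t$, $b$, $\delta$ and $L$.
\end{proof}

\subsection{Effect of the marks on a small overlap}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
We have $u_k=(z_kH_k)^bB_k$ and $v_k=(z_kH_k)^{b'}/B_k$. By Lemma \ref{lem:tilt}, $Q$ therefore has the law of
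\[
\frac{\QR}{\big(\sum_kp_kB_k\big)\big(\sum_kq_kB_k^{-1}\big)},
\]
where $p_k,q_k$ are now the weights of the REM, and the $B_k$ are i.i.d., independent of these weights, with the law of $B$ under $\widetilde\E$. The denominator is at least
\[
Z=\sum_{j,k}p_jq_k\,(B_j\wedge L)(B_k^{-1}\wedge L)\le L^2.
\]
Condition on the weights and assume that $\QR\le\delta$. Keeping the terms with $j\ne k$, we see that the conditional mean of $Z$ is at least $(1-\delta)(1+4\delta)\ge1+2\delta$. Hence $Z\ge1+\delta$ with conditional probability at least $\delta/L^2$. It remains to integrate over the event $\{\QR\le(1+\delta)t\}$.
\end{proof}

\subsection{Thinning the REM}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
Define $\varepsilon$ by $(1-8\varepsilon)^{-1}=1+\delta$, and set $\eta=\varepsilon/32$, $t_\delta=\eta^2$ and $C_\delta=64/\varepsilon^2$. Color each atom red with probability $\varepsilon$ and blue otherwise. The overlaps $Q^{\rm red}$ and $Q^{\rm blue}$ of the two color classes are independent copies of $\QR$. It is therefore enough to fix the atoms, with $\QR\le t\le t_\delta$, and to show that
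\[
Q^{\rm blue}\le(1+\delta)t\qquad\text{and}\qquad Q^{\rm red}\le C_\delta t
\]
hold together with probability at least $1/2$ over the coloring.

Let $X$ and $Y$ be the sums of $p_k$ and of $q_k$ over the red atoms. By Markov's inequality, $X+Y\le8\varepsilon$ with probability at least $3/4$. On this event,
\[
Q^{\rm blue}\le\frac{\QR}{(1-X)(1-Y)}\le(1+\delta)t.
\]
By Chebyshev's inequality, $\P(X<\varepsilon/2)\le4p_1/\varepsilon$ and $\P(Y<\varepsilon/2)\le4q_1/\varepsilon$. The first bound is at most $1/8$, since $p_1\le\sqrt t\le\eta$. If $q_1\le\eta$, so is the second one, and $Q^{\rm red}\le t/(XY)\le4t/\varepsilon^2$ with probability at least $3/4$. If $q_1>\eta$, then $p_1\le t/\eta$, and \eqref{eq:pstar} gives $Q^{\rm red}\le p_1/X\le2t/(\eta\varepsilon)=C_\delta t$ with probability at least $7/8$.
\end{proof}

\section{Stochastic domination at distant temperatures}\label{sec:full}

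\subsection{Proof of Part (i) of Theorem \ref{thm:full}}

We fix $\beta$ and let $\beta'\to\infty$. The norm $\|\e^{-\beta_c\phi}\|_{b'}$ decreases to $1$, so $M'\to1$, $H\to1$ and $B\to M^b$ almost surely. By dominated convergence, the left-hand side of \eqref{eq:deltaL} tends to $\E[M^b\wedge L]\,\E[M^{-b}\wedge L]$. This limit exceeds $1$ for large $L$, because $M$ is not constant by Lemma \ref{lem:nu}(iii). So one pair $(\delta,L)$ works for all large $\beta'$. By \eqref{eq:ratio}, there is $t_0>0$ such that \eqref{eq:main} holds on $(0,t_0]$ for all large $\beta'$. By Proposition \ref{prop:high}, it holds on $[1/2,1)$.

Suppose that \eqref{eq:main} fails along sequences $\beta_n'\to\infty$ and $t_n\to t\in[t_0,1/2]$. Let $J$ be the index of the largest $z_k$. Then $Q(\beta,\beta'_n)\to p_J$ almost surely and $\QR(\beta,\beta'_n)\to p_*$ in law. Moreover, $\P(p_*=t)=0$ by the Mecke formula. Passing to the limit, we get $\P(p_J\ge t)\ge\P(p_*\ge t)$. Since $p_J\le p_*$, we reach a contradiction once we show that
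\begin{equation}\label{eq:strict}
\P(p_J<t<p_*)>0.
\end{equation}

Choose $\rho>1$ such that two independent copies of $M$ satisfy $M_1^b>\rho M_2^b$ with positive probability. Take a configuration with $p_*<t$, which has positive probability by \eqref{eq:pstar}, and add two atoms $z_1,z_2$ with such marks. Because $t\le1/2$, there is a nonempty open set of $(z_1,z_2)$ for which the weights of these two atoms satisfy $p_2<t<p_1<\rho p_2$. On this set $z_1<z_2$, and every atom other than $z_1$ has weight smaller than $t$. The Mecke formula for two points now gives \eqref{eq:strict}.\qed

\subsection{Proof of Part (ii) of Theorem \ref{thm:full}}

We use the following fact, proved in Subsection \ref{sub:degenerate}.

\begin{prop}\label{prop:degenerate}
As $\beta\downarrow\beta_c$, $M_\beta\to0$ in $\nu$-probability.
\end{prop}

By symmetry, we may fix $b'$ and let $b\downarrow1$. Constants $C$ depend only on $b'$ and may change from line to line. By Proposition \ref{prop:degenerate} and dominated convergence, and by \eqref{eq:stable},
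\begin{equation}\label{eq:crit}
\E[M\wedge M']\to0,\qquad(b-1)U\to1\ \text{ in probability}.
\end{equation}
By Proposition \ref{prop:high} we may assume that $t\le1/2$. We set $\lambda=(b-1)/t$, and treat small and large values of $\lambda$ separately.

Let $n_t=\#\{k:p_k>t\}$. This variable has the same law in both models, and $n_t\ge\1_{\{Q>t\}}$ by \eqref{eq:pstar}. For small $\lambda$, we compare the losses in this inequality.

\medskip\noindent\emph{Step 1: in the REM, $\E[n_t]-\P(\QR>t)\le C_0\lambda^2$, with $C_0$ depending only on $b'$.}
The left-hand side is at most $\E[n_t(n_t-1)]+\E[n_t\1_{\{\QR\le t\}}]$. An added atom $z$ has weight $p>t$ if and only if $z>\zeta:=(tU/(1-t))^{1/b}$. The Mecke formula and \eqref{eq:stable} give
\[
\E[n_t(n_t-1)]\le\E[(tU)^{-2/b}]\le C\lambda^2.
\]
Suppose that we add an atom $z>\zeta$, with weights $p$ and $q$, and that the new overlap is at most $t$. Then $pq\le t$, so
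\[
\frac V{\zeta^{b'}}\ge\frac1q-1\ge\frac pt-1=\frac{(1-t)((z/\zeta)^b-1)}{1-t+t(z/\zeta)^b}\ge\frac12\Big(1-\frac\zeta z\Big).
\]
The Mecke formula thus yields
\[
\E[n_t\1_{\{\QR\le t\}}]\le\E\big[\zeta^{-1}\big(1\wedge2V\zeta^{-b'}\big)\big].
\]
To separate $V$ from $\zeta$, split the atoms by fair coin tosses into two independent classes, with sums $(U_1,V_1)$ and $(U_2,V_2)$. Let $\zeta_i=(tU_i)^{1/b}\le\zeta$. By subadditivity of $x\mapsto1\wedge x$ and symmetry, the last expectation is at most $2\E[\zeta_1^{-1}(1\wedge2V_2\zeta_1^{-b'})]$. Using $1\wedge x\le2(1-\e^{-x})$ and \eqref{eq:stable} conditionally on $\zeta_1$, we bound this by $C\,\E[\zeta_1^{-2}]\le C\lambda^2$.

\medskip\noindent\emph{Step 2: inequality \eqref{eq:main} for small $\lambda$.}
Fix $K>30C_0$, let $\eta=1/(4(K+5))$, and assume that $\lambda\le\eta$. Let $\mu$ be the intensity of the points $(u_k,v_k)$ in the marked model, and consider the disjoint sets
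\[
A=\Big\{\frac5\lambda\le u\le\frac{10}\lambda,\ v^{1/b'}\le\frac1{40K\lambda}\Big\},\qquad
A'=\Big\{u\le\frac1{4\lambda},\ v^{1/b'}\ge\frac1{K\lambda}\Big\}.
\]
For $x,y>0$, we have $\mu\{u^{1/b}>x\}=1/x$, $\mu\{v^{1/b'}>y\}=1/y$ and
\[
\mu\{u^{1/b}>x,\ v^{1/b'}>y\}=\E\Big[\frac Mx\wedge\frac{M'}y\Big]\le\frac{\E[M\wedge M']}{x\wedge y}.
\]
Also, $\lambda^{1/b}\sim\lambda$ uniformly in $\lambda\in[b-1,\eta]$. By \eqref{eq:crit}, uniformly in $\lambda$,
\[
\mu(A)=\big(\tfrac1{10}+o(1)\big)\lambda,\qquad\mu(A')=(K+o(1))\lambda.
\]
Call a configuration good if $(b-1)U\in[1/2,2]$ and all its atoms satisfy $u\le1/(4\lambda)$ and $v^{1/b'}<1/(K\lambda)$. A good configuration has no atom in $A\cup A'$. For $b$ close to $1$, the probability of being good is at least $1-(K+5)\lambda-o(1)\ge1/2$.

Add to a good configuration one atom in $A$ and one in $A'$. Since $tU\in[1/(2\lambda),2/\lambda]$ and $t\le1/2$, the atom in $A$ has weights $p\in(t,20t]$ and $q\le1/40$. All other atoms have $p_k\le t/2$. In the new configuration, $n_t\ge1$ and $Q\le t/2+t/2=t$. By the Mecke formula for two points, for $b$ close to $1$,
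\[
\E[n_t]-\P(Q>t)\ge\P(n_t\ge1,\ Q\le t)\ge\tfrac12\mu(A)\mu(A')\ge\frac K{30}\lambda^2>C_0\lambda^2.
\]
Together with Step 1, this proves \eqref{eq:main} when $\lambda\le\eta$.

\medskip\noindent\emph{Step 3: there is $c>0$ such that $\P(\QR\le t)\le\e^{-c\lceil\lambda\rceil}$ for all $\lambda\ge\eta$ and $b$ close to $1$.}
Rank the atoms in decreasing order, fix $n\ge1$ and set $T_b=\sum_{k>n}(z_k/z_n)^b$. Then $U\le(1+T_b/n)\sum_{k\le n}u_k$, and similarly for $V$. Chebyshev's sum inequality gives $(\sum_{k\le n}u_k)(\sum_{k\le n}v_k)\le nW$. Hence
\[
1/\QR\le n(1+T_b/n)(1+T_{b'}/n).
\]
Let $s_b=\log\frac{b+1}2$. The variable $1/z_n$ is a sum of $n$ independent standard exponentials, so
\[
\E[\e^{s_bT_b}]=\E\Big[\exp\Big(\frac1{z_n}\int_0^1(\e^{s_bx^b}-1)\frac{\dd x}{x^2}\Big)\Big]\le\E\Big[\exp\Big(\frac{\e^{s_b}-1}{(b-1)z_n}\Big)\Big]=2^n.
\]
Thus $\P(T_b\ge n/s_b)\le(2/\e)^n$, and likewise for $b'$. Since $(b-1)(1+1/s_b)(1+1/s_{b'})\le C$ for $b\le2$, we obtain
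\[
\P(\QR\le t)\le2(2/\e)^{\lfloor\lambda/C\rfloor}.
\]
This proves the claim for large $\lambda$. For the other values, note that $\QR/(b-1)\ge z_1^bq_1/((b-1)U)$. The right-hand side converges in probability to the unbounded variable $z_1q_1$. Hence $\P(\QR\le(b-1)/\eta)$ stays bounded away from $1$, which completes the step.

\medskip\noindent\emph{Step 4: inequality \eqref{eq:main} for $\lambda\ge\eta$.}
Let $\theta=b/(b+b')\le1/2$. We have $H\le(M\wedge M')^\theta(M+M')^{1-\theta}$, so H\"older's inequality and \eqref{eq:crit} give $\E[H]\to0$. By Lemma \ref{lem:tilt}, $W$ has the law of $\E[H]^{b+b'}\sum_kz_k^{b+b'}$, hence $W\to0$ in probability. The law of $V$ does not depend on $b$. Therefore the event
\[
G=\{(b-1)U\ge1/2,\ W\le V/2\}
\]
has probability tending to $1$.

Superpose $n=\lceil\lambda\rceil$ independent copies of the marked process. The overlap of the superposition has the law of $Q$. If all the copies satisfy $G$, this overlap is at most $(b-1)/n\le t$. As soon as $\P(G)>\e^{-c}$, Step 3 gives, for all $\lambda\ge\eta$,
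\[
\P(Q\le t)\ge\P(G)^{\lceil\lambda\rceil}>\P(\QR\le t).
\]
This concludes the proof.\qed

\subsection{The decorations near the critical temperature}\label{sub:degenerate}

We prove Proposition \ref{prop:degenerate}. We first show that adding a constant to $\phi$ far from the origin hardly changes its law, and then that $c_\beta\to\infty$.

Let $\Lambda_r=\{x\in\Z^2:|x|\le r\}$. Let $\cE(f,g)=\frac14\sum(f_x-f_y)(g_x-g_y)$, where the sum is over the unoriented edges of $\Z^2$. For $r\ge1$, let $g_r(x)$ be the probability that simple random walk started at $x$ leaves $\Lambda_r$ before visiting $0$. Thus $g_r(0)=0$ and $g_r=1$ outside $\Lambda_r$. For $\phi$ with $\phi_0=0$, let $\mathcal H_r\phi$ be the function that is harmonic on $\Lambda_r\setminus\{0\}$ and equal to $\phi$ elsewhere. Summation by parts gives
\[
\sigma_r(\phi):=\cE(g_r,\phi)=\cE(g_r-1,\mathcal H_r\phi)=\frac14\sum_{x\sim0}\mathcal H_r\phi(x).
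\]
In particular, $\sigma_r(\phi)\ge0$ if $\phi\ge0$. By recurrence, $g_r\to0$ pointwise as $r\to\infty$, so $\cE(g_r,g_r)=\sigma_r(g_r)\to0$.

\begin{lem}\label{lem:shift}
As $r\to\infty$, $\sigma_r(\phi)\to\beta_c$ in $\nu$-probability. Moreover, there are numbers $\varepsilon_r\to0$ such that $\E_\nu[F(\phi+g_r)]\le\E_\nu[F(\phi)]+\varepsilon_r$ for every measurable $F$ with values in $[0,1]$.
\end{lem}

\begin{proof}
Fix $r\ge1$, $L>0$, and a bounded continuous function $F\ge0$ of finitely many coordinates. We use the notation of Lemma \ref{lem:max}. Let $B_N$ be the event $\{x^*+\Lambda_{r+1}\subset D_N\}$ and
\[
A_N=B_N\cap\{\phi^N_x>Lg_r(x)\text{ for all }x\ne0\text{ such that }x^*+x\in D_N\}.
\]
For $y$ with $y+\Lambda_{r+1}\subset D_N$, let $f^y=L(1-g_r(\cdot-y))$. Up to a null set, $A_N\cap\{x^*=y\}$ is the event that $h-f^y$ is maximal at $y$. The density of $h$ is proportional to $\e^{-\cE(h,h)/2}$. We translate $h$ by $f^y$ and sum over $y$, which gives
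\begin{equation}\label{eq:CM}
\E[F(\phi^N)\1_{A_N}]=\E\big[F(\phi^N+Lg_r)\,\e^{-L\sigma_r(\phi^N)-L^2\cE(g_r,g_r)/2}\,\1_{B_N}\big].
\end{equation}
Let $R_{r,L}=\exp(L(\beta_c-\sigma_r(\phi))-L^2\cE(g_r,g_r)/2)$. The exponential in \eqref{eq:CM} is at most $1$ on $B_N$. So, by Lemma \ref{lem:max}(i), the right-hand side tends to $\e^{-\beta_cL}\E_\nu[F(\phi+Lg_r)R_{r,L}]$. For large $N$, $A_N$ implies $\gamma_N\ge L$, so the upper limit of the left-hand side is at most $\e^{-\beta_cL}\E_\nu[F(\phi)]$. Hence
\begin{equation}\label{eq:upper}
\E_\nu[F(\phi+Lg_r)R_{r,L}]\le\E_\nu[F(\phi)].
\end{equation}
This inequality between finite measures extends to all measurable $F\ge0$.

For a lower bound, take $F=1$ and $\rho>r$. Suppose that $B_N$ holds, that $\gamma_N>L$ and that $\phi^N>Lg_r$ on $\Lambda_\rho\setminus\{0\}$, but that $A_N$ fails. Then the highest point $y$ outside $x^*+\Lambda_\rho$ satisfies $h_y\ge h_{x^*}-L$. It is not an $r_N$-local maximum, so $\rho<|y-x^*|\le r_N+\rho$. By Lemma \ref{lem:max}(ii), the probability of this event vanishes as $N\to\infty$ and then $\rho\to\infty$. Thus \eqref{eq:CM} and \eqref{eq:upper} give
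\[
\nu\big(\phi_x>Lg_r(x)\text{ for all }x\ne0\big)\le\E_\nu[R_{r,L}]\le1.
\]
By Lemma \ref{lem:nu}, almost surely $\phi_x>0$ for all $x\neq0$ and $\{x:\phi_x\le L\}$ is finite. So the left-hand side tends to $1$ as $r\to\infty$, and $\E_\nu[\e^{L(\beta_c-\sigma_r(\phi))}]\to1$ for every $L>0$. Taking $L=1$ and $L=2$, we deduce that $\e^{\beta_c-\sigma_r(\phi)}\to1$ in $L^2(\nu)$. This proves the first claim. The second follows from \eqref{eq:upper}, with $\varepsilon_r=\E_\nu|R_{r,1}-1|$.
\end{proof}

\begin{lem}\label{lem:infinite}
We have $\E_\nu[\sum_x\e^{-\beta_c\phi_x}]=\infty$. Consequently, $c_\beta\to\infty$ as $\beta\downarrow\beta_c$.
\end{lem}

\begin{proof}
Let $\psi$ and $\Omega_R$ be as in Lemma \ref{lem:nu}(ii). For $x\in\Z^2$, the variable $\e^{-\beta_c\psi_x}$ has mean $1$. Tilting by it preserves the covariance of $\psi$ and changes the mean of $\psi_y$ into $\beta_c(\fa(y-x)-\fa(x))$. The tilted field therefore has the law of $(\psi_{y-x}-\psi_{-x})_y$. This is the identity behind the stationarity of Brown--Resnick fields \cite{KSH}. For $R\ge r$, it gives
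\[
\sum_{x\in\Lambda_r}\E[\e^{-\beta_c\psi_x}\1_{\Omega_R}]\ge\sum_{x\in\Lambda_r}\P\Big(\psi_{-x}=\min_{\Lambda_{R+r}}\psi\Big)\ge\P(\psi\ge0\text{ on }\Lambda_{R+r}\setminus\Lambda_r),
\]
where the last inequality uses $\psi_0=0$.

Let $\chi^r$ be a DGFF on $\Lambda_r\setminus\{0\}$ and let $\pi_r(\phi)=\P(\mathcal H_r\phi+\chi^r\ge0\text{ on }\Lambda_r)$. This is a positive continuous function of finitely many coordinates of $\phi$ outside $\Lambda_r$. By the Markov property and the harmonicity of $\fa$ away from $0$, the last probability in the display equals $\E[\1_{\Omega_{R+r}}/\pi_r(\psi)]$. We divide by $\P(\Omega_R)\sim\P(\Omega_{R+r})$ and let $R\to\infty$. Lemma \ref{lem:nu}(ii) yields
\begin{equation}\label{eq:pi}
\E_\nu\Big[\sum_{x\in\Lambda_r}\e^{-\beta_c\phi_x}\Big]\ge\E_\nu[1/\pi_r(\phi)].
\end{equation}

By Lemma \ref{lem:shift}, $\sigma_r(\phi)\to\beta_c$ almost surely along some subsequence. Along it, the functions $\mathcal H_r\phi$ are nonnegative, harmonic on $\Lambda_r\setminus\{0\}$, and bounded at the neighbors of $0$. So they are locally bounded. If $f$ is a pointwise limit, then $f-\beta_c\fa$ is harmonic on all of $\Z^2$, vanishes at $0$, and is bounded below by $-C\log(2+|x|)$. Harnack's inequality and the difference estimates \cite[Section 6.3]{LL} show that such a function is zero. Thus $\mathcal H_r\phi\to\beta_c\fa$ pointwise.

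The field $\chi^r$ converges in law to the centered field $\psi-\beta_c\fa$. Hence, along the subsequence, $\limsup\pi_r(\phi)\le\P(\Omega_\ell)$ for every $\ell$, and therefore $\pi_r(\phi)\to0$. Fatou's lemma in \eqref{eq:pi} proves the first claim. The second follows by monotone convergence, since $\|\cdot\|_b$ increases to $\|\cdot\|_1$ as $b\downarrow1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degenerate}]
View $M_\beta$ in \eqref{eq:Mbeta} as a function of $\phi$. Since $g_r=1$ outside $\Lambda_r$, the triangle inequality gives $|M_\beta(\phi+g_r)-\e^{-\beta_c}M_\beta(\phi)|\le|\Lambda_r|/c_\beta$. We apply Lemma \ref{lem:shift} to $F=\e^{-M_\beta}$ and get
\[
\E_\nu\big[\exp(-\e^{-\beta_c}M_\beta)-\exp(-M_\beta)\big]\le\varepsilon_r+|\Lambda_r|/c_\beta.
\]
Let $\beta\downarrow\beta_c$ and then $r\to\infty$. By Lemma \ref{lem:infinite}, the left-hand side tends to $0$. The function $x\mapsto\exp(-\e^{-\beta_c}x)-\exp(-x)$ is continuous and positive on $(0,\infty)$, and the family $(M_\beta)$ is tight because $\E_\nu[M_\beta]=1$. Hence $M_\beta\to0$ in probability.
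\end{proof}

\appendix
\section{Known results used in the proofs}\label{app}

The Mecke formula for one and for several points is \cite[Theorems 4.1 and 4.4]{LP}. The next lemma follows from the mapping theorem for Poisson processes; see Panchenko and Talagrand \cite[Lemma 2.1]{PT} or \cite[Lemma 3.1]{PZ}.

\begin{lem}\label{lem:tilt}
Let $(z_k)$ be a Poisson point process with intensity $z^{-2}\dd z$, marked by independent copies $(H_k,Y_k)$ of a pair $(H,Y)$, where $H>0$ is integrable. Then $(z_kH_k/\E[H],Y_k)$ is a Poisson point process with intensity $z^{-2}\dd z\otimes\E[H\1_{\{Y\in\cdot\}}]/\E[H]$.
\end{lem}

The sum $U=\sum_kz_k^b$ is stable. For $s>0$, see for instance \cite[Section 2.1]{BPZ},
\begin{equation}\label{eq:stable}
\E[\e^{-sU}]=\exp\big(-\Gamma(1-\tfrac1b)s^{1/b}\big),\qquad\E[U^{-s}]=\frac{\Gamma(1+bs)}{\Gamma(1+s)\,\Gamma(1-\frac1b)^{bs}}.
\end{equation}

We turn to the DGFF. Let $\fa$ be the potential kernel of simple random walk on $\Z^2$. It vanishes at $0$, equals $1$ at the neighbors of $0$, is harmonic away from $0$, and grows logarithmically.

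\begin{lem}\label{lem:nu}
The cluster law $\nu$ has the following properties.
\begin{enumerate}
\item \textup{\cite[Theorems 2.1 and 2.6]{BL}} Almost surely, $\phi_0=0$ and $\{x:\phi_x\le L\}$ is finite for every $L$. Moreover, $c_\beta<\infty$ for every $\beta>\beta_c$.
\item \textup{\cite[Theorems 2.3 and 2.4]{BL}} Let $\psi$ be the Gaussian field on $\Z^2$ with mean $\beta_c\fa$ and covariance $\fa(x)+\fa(y)-\fa(x-y)$. Let $\Omega_R=\{\psi\ge0\text{ on }\Lambda_R\}$. As $R\to\infty$, the law of $\psi$ given $\Omega_R$ converges weakly to $\nu$, and $\sqrt{\log R}\ \P(\Omega_R)$ converges to a positive constant.
\item \textup{\cite[Lemmas 3.5 and 3.6]{PZ}} For $y\ne0$, the conditional law of $\phi_y$ given the other coordinates has a density. For $\beta\ne\beta'$, the ratio $M_\beta/M_{\beta'}$ is not almost surely constant.
\end{enumerate}
\end{lem}

Let $h$ be the DGFF on $D_N=(0,N)^2\cap\Z^2$, extended by $0$ outside $D_N$. Let $x^*$ be the point of $D_N$ where it is maximal, and set $\phi^N_x=h_{x^*}-h_{x^*+x}$. Fix a sequence $r_N\to\infty$ with $r_N/N\to0$. An $r_N$-local maximum is a point of $D_N$ with no higher point of $D_N$ within distance $r_N$. Let $\gamma_N$ be the difference between the heights of the two highest $r_N$-local maxima.

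\begin{lem}\label{lem:max}
\begin{enumerate}
\item As $N\to\infty$, $(\phi^N,\gamma_N)$ converges in law to a pair of independent variables, with respective laws $\nu$ and exponential of parameter $\beta_c$. The distance from $x^*$ to $D_N^c$ tends to infinity in probability.
\item For every $L>0$,
\[
\lim_{\rho\to\infty}\limsup_{N\to\infty}\P\big(\exists\,y\in D_N:\ h_y\ge h_{x^*}-L,\ \rho<|y-x^*|<N/\rho\big)=0.
\]
\end{enumerate}
\end{lem}

Part (i) is obtained by reading the two highest atoms in the convergence of the full extremal process \cite[Theorem 2.1]{BL}, in the form stated in \cite[Section 1.2]{PZ}. Part (ii) combines the tightness of the centered maximum with the separation estimate of Ding and Zeitouni \cite{DZ}, see \cite[Lemma B.11]{BL}.

\end{document}
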